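\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}

\begin{center}
{\Large\bf Brane Nucleation around Topological Black Holes\\ and the Fate of Zero--Energy States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Hyperbolic black holes in AdS$_{n+1}$ describe thermal Rindler states of the dual conformal field theory and compute its R\'enyi entropies. We determine exactly which of them are stable against the nucleation of BPS probe branes. A black hole with horizon $H^{n-1}/\Gamma$ is stable if and only if it is at or above the Unruh temperature and the critical exponent of $\Gamma$ is at most $(n-2)/2$. Thus the degenerate zero--energy state of Super--Yang--Mills theory admits compact brane bubbles of arbitrarily negative energy, even without identifications. The black hole also fails to minimize the action at every R\'enyi index $\alpha>1$, whereas the known instability begins at $\alpha\approx 6.58$. The exact neutral black holes with scalar hair are all unstable too. With R--symmetry holonomies $\Phi_i$, stability requires $2\pi T+\sum_i|\Phi_i|\geq 1$, a bound saturated by supersymmetric black holes.
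\end{abstract}

\section{Introduction}

A black hole in Anti-deSitter space with a hyperbolic horizon is dual to a thermal state of a conformal field theory (CFT) on a hyperboloid, or equivalently in Rindler space. Emparan \cite{emp} developed this duality and found two surprises in ${\cal N}{=}4$ Super--Yang--Mills (SYM) theory. At the Unruh temperature $T_0=1/2\pi$ (we set the AdS radius to one) the entropy is $3/2$ times its free field value. And the black holes continue below $T_0$, down to a state of zero temperature and zero energy with entropy of order $N^2$, which he identified as the ground state.

The first surprise is now accounted for by edge modes of the gauge field \cite{edge}. The second concerns the range $T<T_0$. This range has since become important, because the black hole at temperature $T_0/\alpha$ computes the R\'enyi entropy of index $\alpha$ of a ball \cite{chm,hmsy}.

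Two effects are known to modify the cold end of this range. Scalars of dimension two develop a normalizable unstable mode for $\alpha>\alpha_*\approx6.58$ \cite{bmm}, whose endpoint has recently been constructed in a bottom--up model \cite{yu}. At temperatures that vanish at large $N$, quantum fluctuations of the throat remove the extremal entropy \cite{em}. Neither effect touches the black holes with $1<\alpha<\alpha_*$, which include those used for the second through sixth R\'enyi entropies.

String theory allows another decay channel, the nucleation of branes. Our aim is to decide exactly when it is open. The answer, for every $n\geq 3$, is the following.

\begin{quote}
{\it The black hole in AdS$_{n+1}$ with horizon $H^{n-1}/\Gamma$ admits no compact BPS probe brane of negative action if and only if
\beq
T\geq T_0\qquad\mbox{and}\qquad \delta(\Gamma)\leq \frac{n-2}{2}\ ,
\label{main}
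\eeq
where $\delta(\Gamma)$ is the critical exponent of $\Gamma$. If either condition fails, the action is unbounded below. At $T=0$, action is replaced by energy.}
\end{quote}

The case relevant to \cite{emp} and to R\'enyi entropies is that of trivial $\Gamma$, where only the first condition matters. The family of stable black holes then ends precisely at pure AdS, for D3-, M2- and M5-branes alike. For SYM we also find the radius of the smallest bubble of negative action to within an additive constant, and extend the analysis to black holes with scalar hair and R--charge.

Section \ref{sec:setup} introduces the brane action and two ways of bounding it. Section \ref{sec:review} recalls earlier work on brane nucleation. We prove (\ref{main}) in section \ref{sec:main}, first for AdS$_5$ without identifications and then in general. Hair and charge are added in section \ref{sec:hair}. Section \ref{sec:rindler} gives the field theory interpretation, and section \ref{sec:disc} discusses what remains open.

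\section{Topological black holes and their branes}\label{sec:setup}

The Euclidean solutions are
\beq
ds^2=V d\tau^2+\frac{dr^2}{V}+r^2 d\Sigma^2\ ,\qquad V=r^2-1-\frac{\mu}{r^{n-2}}\ ,
\label{metric}
\eeq
where $\Sigma=H^{n-1}/\Gamma$ is a complete oriented hyperbolic manifold. In terms of the horizon radius,
\beq
\mu=r_+^{n-2}(r_+^2-1)\ ,\qquad 2\pi T=\frac{n r_+^2-(n-2)}{2r_+}\ .
\eeq
The conditions $T\geq T_0$, $r_+\geq1$ and $\mu\geq0$ are therefore equivalent. For $n=4$ the energy and entropy densities of SYM are $3N^2(\mu+\frac14)/8\pi^2$ and $N^2r_+^3/2\pi$ \cite{emp}. The zero--energy state has $r_+^2=1/2$. Throughout we write
\beq
s=\frac{n-2}{2}\ .
\eeq

A BPS brane of tension $\sigma$ that encloses a bounded region $\Omega$ has action \cite{sw,wy}
\beq
I[\Omega]=\sigma\left(|\partial\Omega|-n|\Omega|\right)\ .
\label{action}
\eeq
For a D3-brane $\sigma=N/2\pi^2$. The flux is $N-1$ inside $\Omega$ and $N$ outside, so the bubble leaves the boundary conditions unchanged. We call the black hole {\it stable} if $I\geq0$ for every bounded $\Omega$.

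We work in the probe approximation, with no world--volume fluxes. Within it, nothing is lost by restricting to (\ref{action}). Motion on the internal space increases the area and leaves the electric coupling unchanged. Reversing the orientation makes both terms positive. A brane that encloses points with multiplicity decomposes into the boundaries of the level sets of that multiplicity.

If $\Omega$ is independent of $\tau$ we write $I=\beta F$. When such a region avoids the horizon, $F$ is the Killing energy of a closed brane momentarily at rest outside the Lorentzian black hole. This interpretation remains valid at $T=0$.

Lower bounds follow from the divergence theorem. For any smooth vector field $Y$, with $\nu$ the outward normal,
\beq
\frac{I}{\sigma}=\oint_{\partial\Omega}(1-Y\cdot\nu)+\int_\Omega(\nabla\cdot Y-n)\ .
\label{calib}
\eeq
Hence $I\geq0$ if $|Y|\leq1$ and $\nabla\cdot Y\geq n$ on $\Omega$.

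For upper bounds take $\Omega=\{r<R\}$, where $R\geq r_+$ is a function on a bounded domain $B\subset\Sigma$ with $R=r_+$ on $\partial B$. This brane closes off where the thermal circle shrinks. It has
\beq
F=\sigma\int_B\left[R^{n-1}\sqrt{V(R)+\frac{|\nabla R|^2}{R^2}}-R^n+r_+^n\right]\ ,
\eeq
with gradient and measure those of $\Sigma$. Apply $\sqrt{A}\leq (A+R^2)/2R$ to the square root and substitute $R=r_+\psi^{1/s}$. The terms $R^n$ cancel, leaving
\beq
F\leq\frac{\sigma r_+^{n-2}}{2}\,G[\psi]\ ,\qquad
G[\psi]=\int_{\psi>1}\left(\frac{|\nabla\psi|^2}{s^2}-\psi^2+1+r_+^2\right)\ .
\label{upper}
\eeq
This inequality holds for any amplitude and gradient.

The same brane can instead be closed by a wall at constant $r$ just outside the horizon. The wall has energy $\sigma r^{n-1}\sqrt V$ per unit volume of $\Sigma$, which vanishes as $r\to r_+$. A negative $G$ therefore also gives a closed Lorentzian brane of negative energy, including in the extremal case.

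\section{Brane nucleation with compact boundaries---a brief review}\label{sec:review}

Seiberg and Witten \cite{sw} showed that a brane near the boundary behaves as a conformally coupled scalar, which gives the first two terms of $G$. For an Einstein manifold with compact conformal boundary this settles the question: (\ref{action}) is non--negative exactly when the Yamabe invariant of the boundary is non--negative \cite{hmr}. That result builds on work of Lee and Wang \cite{lee}, from which we borrow the use of vector fields as in (\ref{calib}).

Black holes with compact $\Sigma$ are thus unstable at all temperatures. Their decay by emission of uniformly wrapped branes was studied in \cite{hls,bm}. Barb\'on and Mag\'an \cite{bm} noticed that a window of superradiant emission opens below $T_0$. Emparan and Mag\'an \cite{em}, working with a regulated volume, remarked that nucleation is suppressed for $T\geq T_0$ and may matter at low temperatures. These are the closest precedents for (\ref{main}).

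On the full hyperboloid these arguments do not decide stability. A uniform brane has infinite volume, and the boundary is not compact. The bottom of the spectrum of $-\nabla^2$ on $H^{n-1}$ is exactly $s^2$, so the Seiberg--Witten terms in $G$ are marginal at every temperature. The outcome depends on the region where the brane meets the horizon.

\section{The stability threshold for hyperbolic black holes}\label{sec:main}

\subsection{AdS$_5$/SYM on a hyperboloid}

Let $n=4$ and $\Sigma=H^3$. In horospheric coordinates $d\Sigma^2=(d\zeta^2+d\vec y^{\,2})/\zeta^2$, the function $u=\log(r/\zeta)$ satisfies
\beq
\nabla^2u=\frac{(r^2V)'}{r^3}+\frac{2}{r^2}=4\ ,\qquad
|\nabla u|^2=\frac{V+1}{r^2}=1-\frac{\mu}{r^4}\ .
\label{horo}
\eeq
Taking $Y=\nabla u$ in (\ref{calib}) proves stability for all $T\geq T_0$.

Now let $T<T_0$, and define $\epsilon=1-r_+^2$, so that $0<\epsilon\leq\frac12$. Let $\rho$ be the distance from a point of $H^3$. On the ball $\rho\leq L$ choose
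\beq
\psi=\frac{\rho}{\sinh\rho}\,\frac{\sinh L}{L}\ .
\label{trial}
\eeq
Since $\nabla^2\psi=-\psi$ and $\psi(L)=1$, integration by parts gives $\int|\nabla\psi|^2=\int\psi(\psi-1)$. Then $G=\int(2-\epsilon-\psi)$, with measure $4\pi\sinh^2\rho\,d\rho$, and we obtain
\beq
F\leq\frac{Nr_+^2}{2\pi}\left[\frac{2\sinh^2L}{L}-\epsilon\sinh L\cosh L-(2-\epsilon)L\right]\ .
\label{bubble}
\eeq
This is negative for $L\geq2/\epsilon$ and tends to $-\infty$ with $L$. {\it Every black hole below the Unruh temperature is unstable.}

For the zero--energy state, $\epsilon=\frac12$, the bubble has energy
\beq
E\leq-\frac{N}{16\pi^2}\,V_L\left(1+O(1/L)\right)\ ,
\eeq
where $V_L=2\pi(\sinh L\cosh L-L)$ is the volume of the ball. A radius $L=4$ already gives $E<0$. Large bubbles are not needed to lower the energy without limit, since $H^3$ has room for any number of widely separated copies of this one.

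The radius $2/\epsilon$ is close to optimal among bubbles of every shape, static or not. To see this, put $b=\log(\sinh\rho/\rho)$ and $w=1-b'^2$, so that $\nabla^2 b=2-w$ on $H^3$. The smooth vector field
\beq
Y=\left(\frac Vr+\frac{w\,(r^2-r_+^2)}{2r^3}\right)\partial_r+\frac{b'}{r^2}\,\partial_\rho
\eeq
has $\nabla\cdot Y=4$. Using $r^2V=(r^2-r_+^2)(r^2-\epsilon)$ we find
\beq
r^4\left(1-|Y|^2\right)=(1-\epsilon)(w-\epsilon)-\frac{w^2}{4}\,\frac{r^2-r_+^2}{r^2-\epsilon}
\;\geq\;(1-\epsilon)(w-\epsilon)-\frac{w^2}{4}\ .
\eeq
The last expression is concave in $w$. Because $\epsilon\leq\frac12$, it is non--negative at $w=\epsilon/(1-\epsilon)$ and at $w=1$, and hence in between.

It remains to bound $w$. From $b'=\coth\rho-1/\rho$ we have
\beq
w-\frac{2b'}{\rho}=b''=\frac1{\rho^2}-\frac1{\sinh^2\rho}>0\ .
\eeq
Since $b'\geq b'^2=1-w$, this gives $w\geq2/(\rho+2)$. Therefore $|Y|\leq1$ for $\rho\leq2/\epsilon-4$, and no bubble in that region has negative action. If $L_c$ is the infimum of the radii of balls in $H^3$ over which a negative bubble exists, then
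\beq
\frac2\epsilon-4\;\leq\; L_c\;\leq\;\frac2\epsilon\ .
\label{size}
\eeq

The family (\ref{trial}) connects the empty configuration continuously to a negative bubble. By (\ref{bubble}), the free energy along the way never exceeds $N\epsilon\,e^{4/\epsilon}/8\pi$. The barrier is thus finite, although the horizon has infinite volume.

\subsection{Other dimensions and topologies}

Let $\lambda_0$ be the bottom of the spectrum of $-\nabla^2$ on $\Sigma$. We use three facts from \cite{sul}.
\begin{itemize}
\item[(a)] $\lambda_0=s^2$ if $\delta(\Gamma)\leq s$, and $\lambda_0<s^2$ otherwise.
\item[(b)] If $\lambda_0=s^2$, there is a positive solution of $\nabla^2\Psi=-s^2\Psi$ on $\Sigma$.
\item[(c)] Lifted to $H^{n-1}$, any such solution has the form $\Psi=\int e^{-sb_\xi}\,dm(\xi)$. Here $m$ is a positive measure on the sphere at infinity and the $b_\xi$ are Busemann functions.
\end{itemize}
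Each $b_\xi$ is $-\log\zeta$ in some horospheric coordinates, so $|\nabla b_\xi|=1$ and $\nabla_i\nabla_jb_\xi=g_{ij}-\partial_ib_\xi\,\partial_jb_\xi$. There are three cases.

\medskip\noindent{\it Instability for $\delta(\Gamma)>s$.}
This is the argument of \cite{sw}. By (a) there is a compactly supported $\varphi\geq0$ with $\int|\nabla\varphi|^2<s^2\int\varphi^2$. As $K\to\infty$, $G[K\varphi]/K^2$ tends to a negative number. So $F$ is unbounded below at any temperature.

\medskip\noindent{\it Instability for $\delta(\Gamma)\leq s$ and $T<T_0$.}
Let $\chi(\rho)$ be the positive regular solution of
\beq
(J\chi')'=-s^2J\chi\ ,\qquad J=\sinh^{2s}\rho\ ,
\label{sph}
\eeq
obtained by averaging $e^{-sb_\xi}$ over $\xi$. The equation shows that $\chi$ decreases. At infinity it has the double characteristic exponent $-s$, so $\chi'/\chi\to-s$. Take $\psi=\chi(\rho)/\chi(L)$. Its mean over $[0,L]$ with weight $J$ is
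\beq
\bar\psi_L=-\frac{\chi'(L)}{s^2\chi(L)}\,\frac{J(L)}{\int_0^LJ}\;\longrightarrow\;\frac1s\cdot2s=2
\qquad (L\to\infty)\ .
\eeq

As in Cheng's eigenvalue comparison \cite{cheng}, we transplant $\psi$ to the ball $B_L\subset\Sigma$ by letting $\rho$ be the distance from a point of $\Sigma$. In polar coordinates each ray runs up to some $\ell\leq L$, where it meets either $\partial B_L$ or the cut locus. Along it
\beq
\int_0^\ell\psi'^2J=\left[(\psi-1)\psi'J\right]_{\rho=\ell}+s^2\int_0^\ell\psi(\psi-1)J\ ,
\eeq
and the boundary term is non--positive. Since $\psi$ decreases, its mean over $[0,\ell]$ is at least $\bar\psi_L$. Integrating over rays,
\beq
G[\psi]\leq\left(1+r_+^2-\bar\psi_L\right)|B_L|\ .
\eeq
The bracket tends to $r_+^2-1<0$. Also $|B_L|\to\infty$, because a complete manifold with $\lambda_0>0$ has infinite volume. Again $F$ is unbounded below.

\medskip\noindent{\it Stability for $\delta(\Gamma)\leq s$ and $T\geq T_0$.}
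The function $\log\zeta$ need not descend to $\Sigma$. In its place we use $b=-s^{-1}\log\Psi$, in the spirit of Nayatani's construction of conformal metrics \cite{nay}. By (c), $\nabla b$ is the average of the unit vectors $\nabla b_\xi$ with weight $e^{-sb_\xi}dm/\Psi$. Let $C_{ij}\geq0$ be their covariance, whose trace is $w=1-|\nabla b|^2$. Differentiating the average gives
\beq
\nabla_i\nabla_jb=g_{ij}-\partial_ib\,\partial_jb-(1+s)C_{ij}\ .
\eeq
Hence, on $\Sigma$,
\beq
\nabla^2b=s(2-w)\ ,\qquad \nabla b\cdot\nabla|\nabla b|^2\leq2w(1-w)\ .
\eeq

In the bulk set $u=\log r+b$ and $h=|\nabla u|$. Then
\beq
\nabla^2u=n-\frac{sw}{r^2}\ ,\qquad h^2=\frac{V+1-w}{r^2}=1-\frac{w}{r^2}-\frac{\mu}{r^n}\ ,
\eeq
and
\beq
\nabla u\cdot\nabla h^2\leq\frac{V}{r^2}\left(\frac{2w}{r^2}+\frac{n\mu}{r^n}\right)+\frac{2w(1-w)}{r^4}
\leq h^2\left(\frac{2w}{r^2}+\frac{n\mu}{r^n}\right)\ .
\eeq
The last step uses $\mu\geq0$. For $\eta>0$ define $h_\eta=\sqrt{h^2+\eta}$ and $Y=\nabla u/h_\eta$. This field is smooth and $|Y|<1$. Using $h\leq h_\eta$ and $s+1=n/2$,
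\begin{align}
\nabla\cdot Y&=\frac{\nabla^2u}{h_\eta}-\frac{\nabla u\cdot\nabla h^2}{2h_\eta^3}
\geq\frac{1}{h_\eta}\left[n-\frac n2\left(\frac w{r^2}+\frac\mu{r^n}\right)\right]\nonumber\\
&=\frac{n(1+h^2)}{2h_\eta}\geq\frac{n(1+h^2)}{1+h^2+\eta}\geq\frac{n}{1+\eta}\ .
\end{align}
Insert this in (\ref{calib}) and let $\eta\to0$ to get $I\geq0$. This completes the proof of (\ref{main}).

\section{Scalar hair and R--charge}\label{sec:hair}

One might hope that below $T_0$ a black hole with matter fields takes over. We test this on the exact solutions of five--dimensional $SO(6)$ gauged supergravity with diagonal scalars $X_a$, $a=1,\dots,6$. They can be written together as
\beq
ds^2=\frac{P}{r^4}\,d\tau^2+\frac{r^2}{4P}\,dx^2+r^2\left(db^2+e^{2b}d\vec y^{\,2}\right)\ ,\qquad X_a=\frac{r^2}{Z_a}\ ,
\label{hairy}
\eeq
\beq
Z_a=x+q_a\ ,\qquad r^6=\Pi\equiv\prod_aZ_a^{1/2}\ ,\qquad P=\Pi-g(x)\ ,
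\eeq
where $g$ is a real monic quadratic. The horizon $x_+$ is the largest zero of $P$. We assume it is simple and that all $Z_a(x_+)>0$. Then $2\pi T=P'(x_+)/\sqrt{\Pi(x_+)}$. There are two families.
\begin{itemize}
\item If $g(-q_a)=0$ for all $a$, the solution is neutral. When all the $q_a$ coincide it is (\ref{metric}). Otherwise it is a hairy black hole of \cite{hair}.
\item If the $q_a$ are equal in pairs and $g(-q_a)\geq0$, it is the three--charge black hole of \cite{bcs} at imaginary chemical potentials. The gauge field rotating the pair that contains $a$ is, up to sign,
\beq
A_a=\Phi_a\,\frac{x-x_+}{Z_a}\,d\tau\ ,\qquad \Phi_a=\frac{\sqrt{g(-q_a)}}{Z_a(x_+)}\ .
\eeq
\end{itemize}
The usual parametrization has $g=x^2+\mu x$. A general $g$ follows by shifting $x$ and continuing in the parameters. Brane emission from spherical R--charged black holes was studied in \cite{yam}.

Consider a D3-brane sitting on the $a$-th axis of $S^5$. In the uplift of \cite{uplift}, the metric and five--form pull back to this locus as
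\beq
X_a^{1/2}\left(ds^2+\frac{A_a^2}{X_a^2}\right)\qquad\mbox{and}\qquad U_a\,{\rm vol}_5\ ,
\eeq
where
\beq
U_a=X_a\sum_{a'}X_{a'}-2X_a^2=\frac{2}{r^2}\,\partial_x\!\left(\frac{\Pi}{Z_a}\right)\ .
\eeq
We now drop the index $a$ and write $z=x-x_+$ and $Z_+=Z(x_+)$. A static brane has tension $\sigma W$ per unit five--dimensional area, with $W^2=X^2+A_\tau^2/g_{\tau\tau}$. If $Y$ has no $\tau$ component and $\nabla\cdot Y=U$, then a static bubble has
\beq
I=\sigma\oint_{\partial\Omega}(W-Y\cdot\nu)\ .
\label{calib2}
\eeq
If moreover $|Y|\leq W$, the four--form $i_Y{\rm vol}_5$ has norm at most one in the pulled--back metric. In that case $I\geq0$ for non--static bubbles as well.

Define $c$ by $g=Z^2+cZ+\Phi^2Z_+^2$. For a constant $k$ take
\beq
Y=\frac{2M\,\partial_x+(1-k)\,\partial_b}{r^2}\ ,
\eeq
\beq
M=\frac{\Pi}{Z}-\frac{\Pi(x_+)}{Z_+}-(1-k)z=\frac{P+z\,(kZ-\Phi^2Z_+)}{Z}\ .
\eeq
This field is smooth at the horizon. The volume density is $r^2e^{2b}/2$, so $\nabla\cdot Y=U$. We also have
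\beq
r^2P\,W^2=\frac{(P+g)(P+\Phi^2z^2)}{Z^2}\ ,\qquad r^2P\,|Y|^2=M^2+(1-k)^2P\ .
\eeq
In the difference the terms in $P^2$ cancel. Collecting the coefficients of $P$ and of $z^2$ gives
\beq
r^2PZ\left(W^2-|Y|^2\right)=(c+2kZ_+)(P+\Phi^2z^2)+(\Phi^2-k^2)\,Z\,(P+z^2)\ .
\label{key}
\eeq

If $c+2\Phi Z_+\geq0$, the choice $k=\Phi$ gives $|Y|\leq W$. No bubble on this axis then has negative action.

Suppose instead that $c+2\Phi Z_+<0$ and $\Phi<1$. Choose $k$ with $\Phi<k<\min(1,-c/2Z_+)$. By (\ref{key}), $|Y|>W$ everywhere outside the horizon. Moreover $Y=\nabla v$, where
\beq
v=(1-k)\,b+\int_{x_+}^x\frac{M}{2P}\,dx=(1-k)\,b+\tfrac12\log x+O(1)\qquad(x\to\infty)\ .
\eeq
Let $\Omega=\{v<0,\ x<x_1,\ b>-b_1,\ |\vec y|<y_1\}$. We evaluate (\ref{calib2}) per unit $\vec y$--area, sending $y_1$, $b_1$ and $x_1$ to infinity in that order.
\begin{itemize}
\item The side $|\vec y|=y_1$ contributes $O(1/y_1)$, and the face $b=-b_1$ contributes $O(e^{-2b_1})$.
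\item On the face $x=x_1$ the integrand is $(r\sqrt P\,W-M)e^{2b}$. The leading terms $\Pi/Z$ cancel, so the bracket is $O(x_1)$. The integral of $e^{2b}$ up to $v=0$ is $O(x_1^{-1/(1-k)})$. The product tends to zero because $0<k<1$.
\item On the face $v=0$ the integrand is $W-|Y|<0$.
\end{itemize}
The action per unit area is therefore negative for large cutoffs, and $I\to-\infty$ as $y_1$ grows.

The quantity $c+2\Phi Z_+$ is the infimum of $g/Z$ over $Z>0$. We have thus found a sharp criterion: {\it for $\Phi_a<1$, the black hole is stable against branes on the $a$-th axis if and only if $g(x)\geq0$ for all $x>-q_a$.} For (\ref{metric}) this reduces to $\mu\geq0$. It has two further consequences.

First, a neutral hairy solution has $g=(x+q)(x+q')$, where $q>q'$ are the two values taken by the $q_a$. This is negative just above $x=-q$. So {\it all the neutral hairy black holes in (\ref{hairy}) are unstable, at every temperature.}

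Second, write $\gamma=\sqrt g$ and let $i$ label the three pairs. Using $\Pi(x_+)=g(x_+)$,
\beq
2\pi T+\sum_{i=1}^3\Phi_i=\frac12\sum_{a=1}^6\frac{\gamma(x_+)+\gamma(-q_a)}{x_++q_a}-2\gamma'(x_+)\ .
\label{sum}
\eeq
Assume $g\geq0$ for $x>-q_a$, for every $a$, and shift $x$ so that $g=x^2+g_0$. If $g_0\geq0$, then $\gamma\geq|x|$ and $\gamma'\leq1$. Each fraction is at least one, and (\ref{sum}) is at least $3-2=1$. If $g_0=-x_0^2$ with $x_0>0$, then all $-q_a\geq x_0$. Each fraction is at least
\beq
\frac{\gamma(x_+)}{x_+-x_0}=\frac{x_++x_0}{\gamma(x_+)}\geq\gamma'(x_+)\geq1\ ,
\eeq
and (\ref{sum}) is again at least one. If (\ref{sum}) is less than one, then all $\Phi_a<1$ and the criterion fails on some axis. {\it Stability therefore requires}
\beq
2\pi T+\Phi_1+\Phi_2+\Phi_3\geq1\ .
\label{bps}
\eeq

Equality holds for $g=x^2$ with $q_a\geq0$ and $x_+>0$, and these solutions satisfy the criterion on every axis. They are the BPS black holes that compute supersymmetric R\'enyi entropies of index $\alpha\geq1$ \cite{susy}. The condition $T\geq T_0$ is the zero--holonomy case of (\ref{bps}).

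\section{Dual CFT description in Rindler space}\label{sec:rindler}

At $\mu=0$ the combination $r/\zeta$ in (\ref{horo}) is the Poincar\'e radial coordinate. Its level sets are flat branes, which describe the Coulomb branch of the Minkowski vacuum. For these, tension and charge balance exactly. Equation (\ref{horo}) shows that heating the Rindler wedge favors the tension and cooling it favors the charge. A Rindler state colder than the Minkowski vacuum can lower its free energy by moving onto the Coulomb branch.

For the R\'enyi entropy of a ball of radius ${\cal R}$, a short distance cutoff $a$ restricts the hyperboloid to $\rho\lesssim\log(2{\cal R}/a)$ \cite{chm}. Once this exceeds $L_c$, the black hole used in \cite{hmsy} does not minimize the action. For $\alpha=2$ we have $r_+=(1+\sqrt{33})/8$, and (\ref{size}) gives $L_c\leq(15+\sqrt{33})/3<7$. Near $\alpha=1$ we have $\epsilon=\frac23(\alpha-1)+O((\alpha-1)^2)$, so
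\beq
L_c=\frac{3}{\alpha-1}+O(1)\ .
\label{lc}
\eeq
At fixed cutoff there is an interval around $\alpha=1$ with no negative bubbles. The entanglement entropy and the Taylor coefficients at $\alpha=1$ therefore give no sign of the instability. The interval above $\alpha=1$ closes logarithmically as the cutoff is removed.

For each fixed $\alpha>1$ the bubble can be taken smooth and of fixed size, with strictly negative action of order $N$. Corrections in $1/N$ and in the inverse 't~Hooft coupling cannot change this sign when they are small enough.

A heuristic argument, on which none of the results above depend, suggests that (\ref{lc}) holds at any non--zero coupling. The replica geometry is a cone of angle $2\pi\alpha$. Conformal invariance allows a term $\phi^2$ at its tip for the Coulomb branch modulus $\phi$, as for the scalars studied in \cite{tip}. The effective action per unit area is
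\beq
\pi\alpha\left[\int d\log\zeta\left(\frac{\partial\phi}{\partial\log\zeta}\right)^2+f\,\phi_{\rm tip}^2\right]\ .
\eeq
Assume that, to first order in $\alpha-1$, $f$ arises only from the conformal coupling $\frac1{12}\phi^2$ times the integrated curvature $4\pi(1-\alpha)$. Then $f=-(\alpha-1)/3$. This corresponds to a negative area term in the entanglement entropy of the Coulomb branch, a quantity studied with probe branes in \cite{coul}. If $\phi$ falls to zero over a range $L$ of $\log\zeta$, the bracket has minimum $(1/L+f)\phi_{\rm tip}^2$. It changes sign at $L=3/(\alpha-1)$, in agreement with (\ref{lc}).

\section{Discussion}\label{sec:disc}

We have classified the hyperbolic Einstein black holes that are stable against BPS brane nucleation, for all $n\geq3$ and all quotients. On the full hyperboloid they are exactly those with $T\geq T_0$. The degenerate zero--energy state of \cite{emp} is not a ground state, and the whole negative mass branch leading to it is at best metastable. The instability needs no light scalar in the supergravity spectrum, only a brane whose charge equals its tension.

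Stability here has meant stability against probe branes, and in section \ref{sec:hair} against branes on an axis of $S^5$. These restrictions do not weaken the instability statements, each of which rests on an explicit configuration of negative action. We have bounded the barrier from above but have not computed the decay rate.

Nor have we found the endpoint. Each bubble lowers the action by an amount of order $N$, and the probe approximation fails when a finite fraction of the branes has left the horizon. Section \ref{sec:hair} excludes the exact neutral hairy black holes as stable endpoints, but it does not cover every homogeneous solution. Whether SYM has any stable conformal R\'enyi defect with $\alpha>1$ and no R--symmetry background remains open.

\end{document}
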